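\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[a4paper,total={6.6in,9.7in}]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hS}{\widehat\Sigma}

\title[A Short Proof of the Genus--Index--Area Inequality]{A Short Proof of the Genus--Index--Area Inequality for Minimal Surfaces in Three-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 53C42, 58J50}

\begin{document}
\begin{abstract}
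    We give a short proof that the closed embedded minimal surfaces of a
    closed Riemannian three-manifold $(M^3,\bar g)$ satisfy
    \begin{align*}
        b_1(\Sigma;\Z_2)\le16\Ind(\Sigma)+C(M,\bar g)\Area(\Sigma).
    \end{align*}
    With an ambient-dependent coefficient in place of $16$, this was
    conjectured by Song and proved by Caniato, using balanced holomorphic
    maps into projective space. We use instead an orthonormal family of
    holomorphic sections of a line bundle with prescribed curvature,
    together with Bessel's inequality. No balancing and no choice of a
    generic line bundle are needed. The argument also recovers Caniato's
    estimates in positive Ricci and positive scalar curvature.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{Section: Introduction}

How much topology a minimal surface can carry, given its size and its
degree of instability, is an old question in geometric analysis. In a
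closed three-manifold it now has an answer: the first Betti number grows
at most linearly in the sum of the area and the Morse index. This is a
recent theorem of Caniato \cite{Can26}. In this paper, we show that it
follows quickly from Riemann's inequality for line bundles and Bessel's
inequality for orthonormal families.

Let $\Sigma$ be a closed (compact and boundaryless) surface, minimally
immersed in $(M^3,\bar g)$. We denote by $A_\Sigma$ its second fundamental
form, by $K_\Sigma$ its Gauss curvature, and by $\nu$ a local unit normal.
The area element is omitted from integrals. On sections $X$ of the normal
bundle, the second variation of area is
\begin{align}\label{Equation: Second variation}
    Q^\perp(X)=\int_\Sigma\bigl(|\nabla^\perp X|^2-V_\Sigma|X|^2\bigr),
    \qquad V_\Sigma:=|A_\Sigma|^2+\Ric_M(\nu,\nu).
\end{align}
The \emph{Morse index} $\Ind(\Sigma)$ is the index of this quadratic form,
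and $\Sigma$ is \emph{two-sided} when $\nu$ can be chosen globally. The
potential $V_\Sigma$ does not depend on the sign of $\nu$. For an
orthonormal tangent frame $e_1,e_2$, the Gauss equation reads
\begin{align}\label{Equation: Gauss}
    V_\Sigma=-2K_\Sigma+b_\Sigma,
    \qquad b_\Sigma:=\Ric_M(e_1,e_1)+\Ric_M(e_2,e_2).
\end{align}
The genus of a connected orientable surface is denoted by $\gamma$.

For stable two-sided surfaces, inserting $X=\nu$ in
\eqref{Equation: Second variation} and applying Gauss--Bonnet already
bounds the topology, as in the work of Schoen--Yau and
Fischer-Colbrie--Schoen \cite{SY79,FCS80}. At positive index one needs a
large supply of test functions. Ros \cite{Ros06} found such a supply in
the harmonic one-forms when the ambient space is flat. His method was
carried to spheres by Savo \cite{Savo10}, and to a class of manifolds
containing the compact rank-one symmetric spaces by
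Ambrozio--Carlotto--Sharp \cite{ACS18}. A recent Euclidean development is
due to Chodosh--Gianocca \cite{CG26}.

Without hypotheses on the ambient curvature, the area enters the
estimates. Ejiri--Micallef \cite{EM08} bounded the index of an orientable
surface by a multiple of genus plus area. In the converse direction,
Chodosh--Ketover--M\'aximo \cite{CKM17} showed that bounded index and
bounded area allow only finitely many topological types of embedded
surfaces, and M\'aximo \cite{Max23} made the dependence on the area
linear. Song \cite{Song23} then proved
$b_1(\Sigma;\Z_2)\le C\Area(\Sigma)(1+\Ind(\Sigma))$ and conjectured an
additive bound. Caniato's theorem \cite[Theorem~1.1]{Can26} confirms this
conjecture.

\subsection{Main results}
We prove that theorem in the following form, in which the surface may be
disconnected, nonorientable, or one-sided.

\begin{theorem}[Topology, index, and area]
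\label{Theorem: Main}
    For each closed Riemannian manifold $(M^3,\bar g)$ there is a constant
    $C=C(M,\bar g)$ such that
    \begin{align}\label{Equation: Main}
        b_1(\Sigma;\Z_2)\le16\Ind(\Sigma)+C\Area(\Sigma)
    \end{align}
    for all closed smoothly embedded minimal surfaces $\Sigma\subset M$.
\end{theorem}

The proof in \cite{Can26} gives the coefficient $16m$ for the index, where
$m$ is the number of coordinate balls in a cover of $M$. Thus
\eqref{Equation: Main} is slightly stronger than the original statement.
Our argument also yields the other geometric results of \cite{Can26},
with the same explicit constants.

\begin{theorem}[Two-sided immersions, \cite{Can26}]
\label{Theorem: Two sided}
    Consider a two-sided minimal immersion of a closed connected
    orientable surface $\Sigma$ into $(M^3,\bar g)$, of genus $\gamma$ and
    index $I$.
    \begin{enumerate}[\upshape(i)]
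        \item If $\sec_M\ge-\kappa$ along $\Sigma$, with $\kappa\ge0$, then
        $\gamma\le8I+1+\frac{7\kappa}{4\pi}\Area(\Sigma)$. When $I=0$, one
        has $\gamma\le1+\frac{\kappa}{2\pi}\Area(\Sigma)$.
        \item If $\Ric_M\ge0$ along $\Sigma$, then $\gamma\le8I+1$. If
        $\Ric_M>0$ along $\Sigma$, then $\gamma\le8I$.
        \item If $M$ is closed with positive scalar curvature, then
        $\gamma\le CI$ and
        $\Area(\Sigma)+\int_\Sigma|A_\Sigma|^2\le C(1+I)$, with
        $C=C(M,\bar g)$.
    \end{enumerate}
\end{theorem}

\subsection{The spectral inequality and the idea of the proof}
For a smooth real function $V$ on a closed Riemannian surface, write
$V_\pm:=\max\{\pm V,0\}$, and let $I_V$ be the index of
\begin{align*}
    Q_V(f):=\int_\Sigma\bigl(|\nabla f|^2-Vf^2\bigr)
\end{align*}
on real functions. The difficulty in the theorems above is concentrated
in the following estimate, which is \cite[Theorem~1.4]{Can26}.

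\begin{theorem}[The scalar spectral inequality]
\label{Theorem: Scalar}
    If $\Sigma$ is closed, connected, and oriented, of genus $\gamma$, then
    for all $V\in C^\infty(\Sigma,\R)$ and all integers $N\ge1$,
    \begin{align*}
        \int_\Sigma V\le4\pi(\gamma+N-1)+\frac{I_V}{N}\int_\Sigma V_+.
    \end{align*}
\end{theorem}

Caniato's proof descends from the eigenvalue bounds of Hersch, Yang--Yau,
and Bourguignon--Li--Yau \cite{Her70,YY80,BLY94}. A dimension count in the
Picard variety produces a base-point-free line bundle, and so a map
$[s_1:\dots:s_N]$ into $\mathbb{CP}^{N-1}$. This map is put in balanced
position by solving a nonlinear equation on
$\operatorname{GL}(N,\mathbb C)$, as in \cite{BG13}. The test functions
are the entries $s_i\bar s_j/|s|^2$ of the associated projection matrix,
whose total energy is computed from the Fubini--Study form.

Our test functions are
\begin{align*}
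    f_{ij}=\frac{\langle s_i,s_j\rangle}{|s|},
    \qquad |s|^2=|s_1|^2+\dots+|s_N|^2,
\end{align*}
with the first power of $|s|$ in the denominator. This has two effects.
The $f_{ij}$ are Lipschitz across common zeros of the $s_i$, so any line
bundle of the right degree will do. Moreover, the role of balancing is
taken over by orthonormality of the $s_i$, which is arranged by the
Gram--Schmidt process. The price is that the $f_{ij}$ depend on a
Hermitian metric on the bundle. We use this freedom to match the curvature
of the bundle to $V$, by solving one Poisson equation. The energy of the
$f_{ij}$ is then bounded above by the Bochner formula, and their
components along the negative directions of $Q_V$ are bounded by Bessel's
inequality.

Several ideas are borrowed. From \cite{Can26} we take the form of
Theorem~\ref{Theorem: Scalar}, the summation over all $N^2$ products of
sections, the choice of $N$ close to four times the index, and the
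localization to coordinate balls for one-sided or nonorientable surfaces.
No result of that paper is assumed. Producing low-energy states of a
magnetic Laplacian from holomorphic sections goes back to
Aharonov--Casher \cite{AC79}. Normalized tensor squares of vector-valued
functions are used in spectral graph theory to compare eigenvalue counts;
see \cite[Section~4]{BHSV25} and \cite[Section~4]{AHRS25}, and the earlier
counting argument of \cite{BRS11}. The gradient bound in
Lemma~\ref{Lemma: Test functions} is a rank-one case of an inequality of
Araki--Yamagami \cite{AY81}. What is new here is the combination of these
test functions with a line bundle whose curvature is dictated by the
potential.

\subsection{Related questions}
Embeddedness enters the proof of Theorem~\ref{Theorem: Main} only through
the existence of a unit normal inside each coordinate ball. We do not know
whether \eqref{Equation: Main} holds for all one-sided immersions. We also
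do not know the best coefficient of the index in \eqref{Equation: Main}.

Section~\ref{Section: Test functions} proves
Theorem~\ref{Theorem: Scalar}, and Section~\ref{Section: Two sided}
deduces Theorem~\ref{Theorem: Two sided} from it.
Section~\ref{Section: Embedded} completes the proof of
Theorem~\ref{Theorem: Main} and does not use
Section~\ref{Section: Two sided}.

\section{Bilinear test functions and the scalar spectral estimate}
\label{Section: Test functions}

In this section, $\Sigma$ is a closed connected Riemannian surface. Except
in Lemma~\ref{Lemma: Negative directions}, it is oriented and has genus
$\gamma$, and we regard it as a Riemann surface. We write
$\Delta=\operatorname{div}\nabla$, and we equip Hermitian holomorphic line
bundles with their Chern connections. The first lemma collects textbook
facts; see \cite[Chapters~1 and~2]{GH78}.

\begin{lemma}[Line bundles with prescribed curvature]
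\label{Lemma: Line bundle}
    Let $N\ge1$ be an integer, and let $B\in C^\infty(\Sigma,\R)$ satisfy
    $\int_\Sigma B=2\pi(\gamma+N-1)$. Then some Hermitian holomorphic line
    bundle $L\to\Sigma$ has $\dim H^0(\Sigma,L)\ge N$ and
    \begin{align}\label{Equation: Bochner}
        \int_\Sigma|\nabla s|^2=\int_\Sigma B|s|^2
        \qquad\text{for all }s\in H^0(\Sigma,L).
    \end{align}
\end{lemma}
\begin{proof}
    Take any holomorphic line bundle $L$ of degree $\gamma+N-1$. Riemann's
    inequality gives $\dim H^0(\Sigma,L)\ge\deg L+1-\gamma=N$. The
    curvature of a Hermitian metric on $L$ is the function given locally by
    $-\Delta\log|e|$, where $e$ is a holomorphic frame, and its integral is
    $2\pi\deg L$. Start with any metric, of curvature $B_0$. Since $B_0-B$
    has integral zero, we can solve $\Delta\varphi=B_0-B$. After
    multiplying the norm by $\exp\varphi$, the curvature is $B$.

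    Away from the zeros of a holomorphic section $s\not\equiv0$, we have
    $\Delta\log|s|=-B$ and $\nabla s=2\,\partial\log|s|\otimes s$. Hence
    \begin{align*}
        \tfrac12\Delta|s|^2
        =|s|^2\bigl(2\bigl|\nabla\log|s|\bigr|^2+\Delta\log|s|\bigr)
        =|\nabla s|^2-B|s|^2.
    \end{align*}
    By continuity, the two ends of this identity agree on all of $\Sigma$.
    Integrating gives \eqref{Equation: Bochner}.
\end{proof}

The next lemma turns sections into functions. It preserves their total
size and at most doubles their energy.

\begin{lemma}[The test functions]
\label{Lemma: Test functions}
    Let $W>0$ be smooth, and let $s_1,\dots,s_N$ be holomorphic sections of
    a Hermitian holomorphic line bundle, orthonormal for the inner product
    $\int_\Sigma W\langle\cdot,\cdot\rangle$. Set
    $u:=(\sum_i|s_i|^2)^{1/2}$ and $f_{ij}:=\langle s_i,s_j\rangle/u$, with
    $f_{ij}:=0$ where $u=0$. Then the complex functions $f_{ij}$ are
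    Lipschitz, and almost everywhere
    \begin{align}\label{Equation: Size and energy}
        \sum_{i,j}|f_{ij}|^2=\sum_i|s_i|^2,
        \qquad
        \sum_{i,j}|\nabla f_{ij}|^2\le2\sum_i|\nabla s_i|^2.
    \end{align}
    Furthermore, every $y\in C^\infty(\Sigma,\R)$ satisfies
    \begin{align}\label{Equation: Bessel}
        \sum_{i,j}\left|\int_\Sigma Wf_{ij}\,y\right|^2
        \le\int_\Sigma Wy^2.
    \end{align}
\end{lemma}
\begin{proof}
    The first identity holds because
    $|\langle s_i,s_j\rangle|=|s_i||s_j|$ in a line bundle. Fix a point
    where $u>0$, and a local unitary frame that is parallel at this point.
    In this frame the column $(s_1,\dots,s_N)$ equals $uz$, where $z$ takes
    values in the unit sphere of $\mathbb C^N$, and the matrix $(f_{ij})$
    equals $u\,zz^*$. Both $z$ and $zz^*$ have norm one, so at the chosen
    point
    \begin{align*}
        \sum_i|\nabla s_i|^2=|du|^2+u^2|dz|^2,
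        \qquad
        \sum_{i,j}|\nabla f_{ij}|^2=|du|^2+u^2|d(zz^*)|^2.
    \end{align*}
    Since $z^*dz$ is purely imaginary,
    $|d(zz^*)|^2=2|dz|^2-2|z^*dz|^2\le2|dz|^2$. This proves
    \eqref{Equation: Size and energy} off the finite set $\{u=0\}$. The
    $f_{ij}$ are continuous and have bounded gradient off this set, so they
    are Lipschitz.

    For fixed $j$, Bessel's inequality applied to the bounded section
    $ys_j/u$ gives
    \begin{align*}
        \sum_i\left|\int_\Sigma Wf_{ij}\,y\right|^2
        =\sum_i\left|\int_\Sigma
        W\Bigl\langle s_i,\frac{ys_j}{u}\Bigr\rangle\right|^2
        \le\int_\Sigma Wy^2\,\frac{|s_j|^2}{u^2}.
    \end{align*}
    Summing over $j$ proves \eqref{Equation: Bessel}.
\end{proof}

The index enters through the following form of the spectral theorem.

\begin{lemma}[The negative directions]
\label{Lemma: Negative directions}
    Let $V,W$ be smooth functions with $W>0$ and $W\ge V$. Suppose that the
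    form $Q(X)=\int_\Sigma(|\nabla X|^2-V|X|^2)$, defined on the sections
    of a real line bundle with a metric connection, has index $I$. Then
    there are smooth sections $Y_1,\dots,Y_I$ with $\int_\Sigma W|Y_k|^2=1$
    such that, for all Lipschitz sections $X$,
    \begin{align*}
        Q(X)\ge-\sum_{k=1}^I
        \left(\int_\Sigma W\langle X,Y_k\rangle\right)^2.
    \end{align*}
\end{lemma}
\begin{proof}
    The elliptic operator $W^{-1}(\nabla^*\nabla-V)$ is self-adjoint for
    $\int_\Sigma W\langle\cdot,\cdot\rangle$. Let $(Y_k)$ be an orthonormal
    eigenbasis, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. Then
    $Q(X)=\sum_k\lambda_k(\int_\Sigma W\langle X,Y_k\rangle)^2$, and
    exactly $I$ eigenvalues are negative. Finally,
    $\lambda_k=Q(Y_k)\ge-\int_\Sigma W|Y_k|^2=-1$.
\end{proof}

\begin{proposition}[The basic estimate]
\label{Proposition: Basic estimate}
    Let $V,W,y_1,\dots,y_r$ be smooth real functions with $W>0$, and set
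    $J:=\sum_k\int_\Sigma Wy_k^2$. Suppose that
    \begin{align}\label{Equation: Hypothesis}
        Q_V(f)\ge-\sum_k\left(\int_\Sigma Wfy_k\right)^2
        \qquad\text{for all real Lipschitz }f.
    \end{align}
    Then, for every integer $N\ge1$,
    \begin{align}\label{Equation: Basic estimate}
        \int_\Sigma V\le4\pi(\gamma+N-1)+\frac JN\int_\Sigma W.
    \end{align}
\end{proposition}
\begin{proof}
    Define $t\in\R$ by
    \begin{align*}
        \int_\Sigma V=4\pi(\gamma+N-1)+t\int_\Sigma W.
    \end{align*}
    We must show that $tN\le J$. Lemma~\ref{Lemma: Line bundle} applies to
    $B:=\frac12(V-tW)$. Choose $N$ holomorphic sections $s_i$ of the
    resulting bundle, orthonormal for
    $\int_\Sigma W\langle\cdot,\cdot\rangle$, and form the functions
    $f_{ij}$. Applying \eqref{Equation: Hypothesis} to their real and
    imaginary parts, and then using \eqref{Equation: Bessel}, we get
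    \begin{align*}
        \sum_{i,j}\int_\Sigma\bigl(|\nabla f_{ij}|^2-V|f_{ij}|^2\bigr)
        \ge-\sum_k\sum_{i,j}\left|\int_\Sigma Wf_{ij}\,y_k\right|^2\ge-J.
    \end{align*}
    By \eqref{Equation: Size and energy} and \eqref{Equation: Bochner}, the
    left-hand side is at most
    \begin{equation*}
        \sum_i\int_\Sigma(2B-V)|s_i|^2
        =-t\sum_i\int_\Sigma W|s_i|^2=-tN.\qedhere
    \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem: Scalar}]
    For $\varepsilon>0$, let
    $W:=\frac12(V+\sqrt{V^2+\varepsilon^2})>V_+$.
    Lemma~\ref{Lemma: Negative directions}, for the trivial bundle, gives
    \eqref{Equation: Hypothesis} with $J=I_V$. Now let $\varepsilon\to0$ in
    \eqref{Equation: Basic estimate}.
\end{proof}

\section{The Jacobi potential of a two-sided immersion}
\label{Section: Two sided}

The computations of this section are those of \cite[Section~3]{Can26}. We
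include them so that Theorem~\ref{Theorem: Two sided} is proved in full.

\begin{proof}[Proof of Theorem~\ref{Theorem: Two sided}]
    Write $V:=V_\Sigma$. A unit normal is parallel for $\nabla^\perp$, so
    $Q^\perp(f\nu)=Q_V(f)$ and $I=I_V$. If $I=0$, then $Q_V(1)\ge0$, that
    is, $\int_\Sigma V\le0$.

    \medskip\noindent
    \textbf{Parts (i) and (ii).}
    By \eqref{Equation: Gauss} and Gauss--Bonnet,
    $\int_\Sigma V=8\pi(\gamma-1)+\int_\Sigma b_\Sigma$. When $I\ge1$, we
    insert this in Theorem~\ref{Theorem: Scalar} with $N=4I$ and use
    $V_+=V+V_-$. The two cases give
    \begin{align*}
        8\pi(\gamma-1)\le
        \begin{cases}
            -\int_\Sigma b_\Sigma&\text{if }I=0,\\[2pt]
            64\pi I+\int_\Sigma V_--3\int_\Sigma b_\Sigma&\text{if }I\ge1.
        \end{cases}
    \end{align*}
    If $\sec_M\ge-\kappa$, then $V_-\le2\kappa$ and $b_\Sigma\ge-4\kappa$,
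    which proves (i). If $\Ric_M\ge0$, then $V_-=0$ and $b_\Sigma\ge0$, so
    $\gamma\le8I+1$. If $\Ric_M>0$, then $V>0$ forces $I\ge1$, and
    $b_\Sigma>0$ gives $\gamma<8I+1$. This proves (ii).

    \medskip\noindent
    \textbf{Part (iii).}
    Let $R_M>0$ be the scalar curvature, and set
    $S:=\frac12\int_\Sigma(R_M+|A_\Sigma|^2)>0$. Averaging the expressions
    for $V$ in \eqref{Equation: Second variation} and
    \eqref{Equation: Gauss} gives $\int_\Sigma V=S+4\pi(\gamma-1)$. If
    $I=0$, it follows that $\gamma=0$ and $S\le4\pi$. Suppose that $I\ge1$.
    As $M$ is compact, there is an integer $c=c(M,\bar g)\ge1$ with
    $V_+\le\frac c2(R_M+|A_\Sigma|^2)$. Theorem~\ref{Theorem: Scalar} with
    $N=2cI$ yields $S\le8\pi cI+\frac12S$. Thus $S\le16\pi cI$, and
    $4\pi(\gamma-1)\le\int_\Sigma V\le cS\le16\pi c^2I$. Since
    $\min_MR_M>0$, both claims follow.
\end{proof}

\section{Localization and embedded surfaces}
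\label{Section: Embedded}

Let $(M^3,\bar g)$ be closed. Cover it by open sets $U_1,\dots,U_m$
diffeomorphic to $\R^3$, and normalize a subordinate partition of unity to
obtain $\eta_a\in C_c^\infty(U_a)$ with $\sum_a\eta_a^2=1$. Set
$c_M:=\max_M\sum_a|\nabla\eta_a|^2$, and fix $\Lambda>0$ with
$|\Ric_M(v,v)|\le\Lambda$ for all unit vectors $v$.

Let $\Sigma\subset M$ be a closed connected embedded minimal surface of
index $I$. We denote by $p:\hS\to\Sigma$ the identity if $\Sigma$ is
orientable and the orientation cover otherwise, and by $q\in\{1,2\}$ its
degree. The connected orientable surface $\hS$ carries the pulled-back
metric, and functions on $\Sigma$ keep their names when pulled back to it.
Set
\begin{align*}
    W:=V_\Sigma+2\Lambda,
\end{align*}
so that $W>0$ and $W\ge V_\Sigma$. The following lemma is the localization
argument of \cite[Section~4]{Can26}. Keeping track of $J$, in place of a
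dimension, removes the factor $m$ that appears there.

\begin{lemma}[Localization]
\label{Lemma: Localization}
    On $\hS$, condition \eqref{Equation: Hypothesis} holds for the
    potential $V_\Sigma-c_M$, the weight $W$, and a family of functions
    with $J=qI$.
\end{lemma}
\begin{proof}
    A smooth hypersurface of $\R^n$ without boundary that is closed as a
    subset is orientable \cite{Sam69}. Hence each $\Sigma\cap U_a$ is
    orientable and has a unit normal $\nu_a$. Its preimage under $p$ is
    therefore a disjoint union of $q$ open sheets, each mapped isometrically
    onto $\Sigma\cap U_a$. List all these sheets as $\Omega_\alpha$. If
    $\Omega_\alpha$ lies over $\Sigma\cap U_a$, let $\zeta_\alpha$ be equal
    to $\eta_a\circ p$ on $\Omega_\alpha$ and to zero elsewhere. Then
    $\sum_\alpha\zeta_\alpha^2=1$ and
    $\sum_\alpha|\nabla\zeta_\alpha|^2\le c_M$ on $\hS$. For a real
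    Lipschitz function $f$ on $\hS$, expanding the gradients gives
    \begin{align}\label{Equation: Localization}
        \sum_\alpha Q_{V_\Sigma}(\zeta_\alpha f)
        =Q_{V_\Sigma}(f)+\int_{\hS}f^2\sum_\alpha|\nabla\zeta_\alpha|^2
        \le Q_{V_\Sigma-c_M}(f).
    \end{align}

    Let $Y_1,\dots,Y_I$ be the normal fields on $\Sigma$ given by
    Lemma~\ref{Lemma: Negative directions} for $Q^\perp$. Identify
    $\Omega_\alpha$ with $\Sigma\cap U_a$. Then $\zeta_\alpha f\nu_a$,
    extended by zero, is a normal field on $\Sigma$, and
    $y_{\alpha k}:=\zeta_\alpha\langle\nu_a,Y_k\rangle$, extended by zero,
    is a smooth function on $\hS$. Since $\nabla^\perp\nu_a=0$,
    \begin{align*}
        Q_{V_\Sigma}(\zeta_\alpha f)=Q^\perp(\zeta_\alpha f\nu_a)
        \ge-\sum_k\left(\int_{\hS}Wfy_{\alpha k}\right)^2.
    \end{align*}
    Summing over $\alpha$ and using \eqref{Equation: Localization} proves
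    \eqref{Equation: Hypothesis} for the family $(y_{\alpha k})$. Finally,
    $\sum_\alpha y_{\alpha k}^2=|Y_k|^2\circ p$, so
    $J=q\sum_k\int_\Sigma W|Y_k|^2=qI$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem: Main}]
    Both sides of \eqref{Equation: Main} are additive over components, so
    we may assume that $\Sigma$ is connected. Let $\chi$ be its Euler
    characteristic. The genus $\widehat\gamma$ of $\hS$ satisfies
    $4\pi(\widehat\gamma-1)=-2\pi q\chi$. By
    Lemma~\ref{Lemma: Localization}, we can apply
    Proposition~\ref{Proposition: Basic estimate} on $\hS$ with
    $N=q(4I+1)$, for which $J/N\le\frac14$. Dividing by $q$, we obtain
    \begin{align*}
        \int_\Sigma(V_\Sigma-c_M)
        \le-2\pi\chi+4\pi(4I+1)+\frac14\int_\Sigma(V_\Sigma+2\Lambda).
    \end{align*}
    By \eqref{Equation: Gauss} and Gauss--Bonnet,
    $\int_\Sigma V_\Sigma\ge-4\pi\chi-2\Lambda\Area(\Sigma)$. Therefore
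    $-\pi\chi\le4\pi(4I+1)+(c_M+2\Lambda)\Area(\Sigma)$, and
    \begin{align*}
        b_1(\Sigma;\Z_2)=2-\chi
        \le16I+6+\frac{c_M+2\Lambda}{\pi}\Area(\Sigma).
    \end{align*}

    It remains to absorb the constant $6$. Embed $M$ isometrically in a
    Euclidean space. There the mean curvature vector of $\Sigma$ has length
    at most some $H=H(M,\bar g)$. By the monotonicity formula
    \cite[\S17]{Sim83}, for $x\in\Sigma$ the function
    $e^{Hr}r^{-2}\Area(\Sigma\cap B_r(x))$ is nondecreasing in $r$, and it
    tends to $\pi$ as $r\to0$. Taking $r=1$ gives
    $\Area(\Sigma)\ge\pi e^{-H}$. Thus \eqref{Equation: Main} holds with
    $C=(c_M+2\Lambda+6e^H)/\pi$.
\end{proof}

\end{document}
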